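# Barriers to Interface Motion Are PSPACE-Complete for Arbitrarily Weak Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** At low temperature, a pinned domain wall relaxes at a rate set by the energy barriers between its configurations. Middleton showed that computing these barriers exactly is NP-hard for a self-avoiding loop in the plane, using bond strengths that range from zero to a value growing with the system size. This paper shows that the problem is PSPACE-complete on the square lattice as soon as the bonds can take two different fixed values, however close. In an $L\times L$ sample it is PSPACE-hard even to tell a barrier of zero from one larger than $L^{1-\epsilon}$. Both statements are sharp: identical bonds make the problem trivial, and bounded bonds give barriers of at most $O(L)$. Unless NP = PSPACE, the problem is therefore not in NP.

## I. Introduction

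Numerical work on interfaces in random magnets is much easier for statics than for dynamics. Ground states can be found exactly in polynomial time [1]. Activated motion depends on the barriers between configurations, and these are usually estimated through upper and lower bounds [2].

Middleton [3] gave a reason for this difference. He reduced planar 3-satisfiability to the question of whether a self-avoiding loop can be moved between two positions without exceeding a given energy. His construction uses a triangular lattice with weights $0,1,2$ and $q$, where $q$ grows with the sample, and it concerns the exact barrier. It leaves open whether bounded or weak disorder is enough, and whether estimates of the barrier are also hard. The result is stated as NP-completeness, but the argument establishes NP-hardness. Membership in NP would need a short certificate that a barrier is low.

Such certificates exist for a close relative, the homotopy height. There a curve, which may use an edge more than once, sweeps from one boundary of an annulus to the other. Chambers, de Mesmay and Ophelders [4] proved that this problem is in NP and, building on Ref. [5], approximated it within a logarithmic factor. In the other direction, PSPACE-completeness is known for rerouting disjoint paths, with a whole path replaced in each step [6], and for rearranging partitions of a planar graph into connected parts [7]. These results do not cover a single loop moving one cell at a time. For that problem I know of no lower bound stronger than the one in Ref. [3].

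PSPACE is the class of problems that can be solved with polynomial memory and unlimited time [8]. A problem is PSPACE-hard if every problem in the class reduces to it in polynomial time, and PSPACE-complete if it also belongs to the class. PSPACE contains NP and is believed to be larger. If so, a PSPACE-complete problem has no solutions that can always be checked quickly, even when someone else supplies them. The loop problem is shown below to be PSPACE-complete for every choice of two distinct bond strengths, and to remain hard when errors of nearly the largest possible order are allowed.

## II. Interface model

The model is that of Ref. [3], on the square lattice. The sample consists of $L\times L$ unit cells, $L\ge2$, and each edge $e$ has a rational weight $w_e\ge0$. A *loop* is a simple cycle of the lattice. A loop $\gamma$ has $|\gamma|$ edges and energy

$$E(\gamma)=\sum_{e\in\gamma}w_e .$$

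This is the energy of the wall around one domain in a random-bond Ising ferromagnet with couplings $w_e/2$.

A *move* replaces a subpath made of one, two or three sides of a cell by the other sides of that cell, provided the result is self-avoiding. Moves are reversible. A *trajectory* is a sequence of loops related by moves, and its cost is the largest energy along it. Let $B(S_1,S_2)$ be the least cost of a trajectory from $S_1$ to $S_2$. The height of the barrier above the endpoints is

$$\Delta(S_1,S_2)=B(S_1,S_2)-\max\{E(S_1),E(S_2)\}.$$

The *loop-barrier problem* is to decide, given the weights, $S_1$, $S_2$ and a rational number $\theta$, whether $B(S_1,S_2)\le\theta$.

**Theorem 1.** *Fix rationals $0\le a<b$ and a number $0<\epsilon<1$. The loop-barrier problem with all weights in $\{a,b\}$ is PSPACE-complete. Moreover, it is PSPACE-hard to distinguish $\Delta=0$ from $\Delta>L^{1-\epsilon}$, even when $E(S_1)=E(S_2)$.*

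The following elementary statement shows that neither the exponent nor the condition $a<b$ can be improved.

**Theorem 2.** *If all weights lie in $[0,b]$, then $\Delta\le6bL$. If all weights equal $a$, then $\Delta=0$, unless $S_1$ and $S_2$ are the boundaries of two different cells, in which case $\Delta=2a$.*

## III. Barrier for arbitrary weights

Membership in PSPACE is immediate. A nondeterministic machine guesses moves one at a time and checks the energy after each, storing only the current loop and a step counter. Nondeterministic polynomial space equals PSPACE by Savitch's theorem [9].

The first part of Theorem 2 follows by recursive cutting, a standard device that is also used to contract Riemannian disks [10]. Call the region enclosed by a loop a *disk*. A *chord* of a disk $D$ is a lattice path that joins two distinct points of $\partial D$ through the interior. It cuts $D$ into two disks.

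Two distinct vertices $s,t\in\partial D$ divide $\partial D$ into arcs $\alpha$ and $\beta$. A *sweep* takes $\alpha$ to $\beta$ by moves within $D$, through self-avoiding paths from $s$ to $t$. Let $c(D)$ be the least number such that, for every $s,t$, some sweep has at most $c(D)$ edges off $\partial D$ at every step. A single cell has $c=0$. If a chord $\chi$ cuts $D$ into $D_1$ and $D_2$, then

$$c(D)\le|\chi|+\max\{c(D_1),c(D_2)\}.\tag{1}$$

To see this, let $p,q$ be the ends of $\chi$.

- If both lie on $\alpha$, first sweep $\alpha[p,q]$ onto $\chi$ across the disk between them, and then sweep the other disk. The case where both lie on $\beta$ is symmetric.
- Otherwise, say $p$ is interior to $\alpha$ and $q$ to $\beta$. First sweep $\alpha[s,p]$ onto $\beta[s,q]\cup\chi$. Then sweep $\chi\cup\alpha[p,t]$ onto $\beta[q,t]$.

At each stage the stationary part of the path meets the disk being swept only at the ends of the moving part, so the path stays self-avoiding. Its edges off $\partial D$ lie on $\chi$ or inside that disk. This proves Eq. (1).

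Now let $D$ lie in a square of side $\lambda$, a power of two. The vertical bisector of the square passes through the interior of $D$ in chords of total length at most $\lambda$. The horizontal bisector passes through each resulting piece in chords of total length at most $\lambda/2$. The final pieces lie in squares of side $\lambda/2$. Applying Eq. (1) to one chord at a time and iterating gives $c(D)<3\lambda$. Since $\lambda<2L$ can be chosen, $c(D)<6L$.

Let $e$ be an edge of a loop $S$. Sweep the rest of $S$ toward $e$, and stop just before the path first equals $e$. With $e$ restored, this is a trajectory from $S$ to the boundary of one cell, of cost at most $E(S)+6bL$. Any two cells are joined by a trajectory through loops of length four and six. Hence $\Delta\le6bL$.

For equal weights, it suffices to show that any disk with at least two cells can lose a cell without its boundary getting longer. Cut the disk along all its interior vertical edges. The pieces are columns of cells, and they are joined in a tree because each chord separates the disk. Take a leaf of this tree, or the only column. Its boundary lies on the loop except for at most one chord, say on its left.

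If an end cell of the column has three sides on the loop, removing that cell shortens the loop. Otherwise the chord is the whole left side, and the column has at least two cells. The top cell then has two adjacent sides on the loop and its fourth corner in the interior, so it can be removed at constant length.

Every loop therefore shrinks to a cell without any increase in energy. Passing between different cells requires length six and no more. This completes the proof of Theorem 2.

## IV. Barrier for two bond strengths

The reduction is from *vertex cover reconfiguration*. A vertex cover of a graph $G$ is a set of vertices containing an end of every edge. An instance consists of $G$, an integer $k$, and two covers $C_1,C_2$ of size at most $k$. The question is whether $C_1$ can be changed into $C_2$ by adding or deleting one vertex at a time, through covers of size at most $k$. This problem is PSPACE-complete for planar graphs of maximum degree three [11–13].

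Let $G$ be such a graph, with $m$ vertices. We may assume $|C_1|=|C_2|=k\le m$, since enlarging a cover up to size $k$ does not change the answer. In polynomial time, $G$ can be drawn in a grid $\{0,\dots,r\}^2$ with $1\le r=O(m)$. The vertices go to distinct grid points, and the edges to grid paths that meet only at common ends [14].

The idea of the reduction is as follows. Edges of weight $a$ are laid out in straight *tracks*. Long tracks hold the loop in a fixed overall shape against its line tension. Between them are rectangles in which the loop can take either of two routes of equal length. As in Ref. [3], these displacements store binary choices, and self-avoidance prevents two strands from collecting the same energy gain. Here a track shared by two rectangles can be handed from one to the other almost for free. Keeping all shared tracks occupied forces the choices to describe a vertex cover, and the energy measures its size. No single edge is expensive enough to be forbidden, so the main task is to show that the loop cannot escape from the intended shape.

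### A. The layout

The layout is first described in coarse coordinates and then magnified. The *standard tile* (Fig. 1) is the square $[-3,3]^2$, divided into four closed rectangles called *pockets*:

$$[-3,1]\times[0,3],\quad[1,3]\times[0,3],\quad[-1,3]\times[-3,0],\quad[-3,-1]\times[-3,0].$$

The first pocket is the *hub*. Each pocket has two *outer* sides, on the boundary of the tile, and two *inner* sides. The tile carries two *teeth*, $\{1\}\times[0,4]$ and $\{-1\}\times[-4,0]$, which end in the *bulbs* $[0,1]\times[4,5]$ and $[-1,0]\times[-5,-4]$. It has three kinds of *sites*:

- The *inner* sites $(1,\frac12)$, $(\frac12,0)$ and $(-\frac32,0)$. Each is shared by the hub and one other pocket.
- The *outer* sites $(\pm\frac52,\pm3)$, one in each pocket.
- The *private* site $(-3,\frac32)$, in the hub.

Reflections in the axes put the hub at any chosen corner.

```
                #####
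                #####
                #####
                    #
    ..o.............#.....o..
    :               #       :
    :      hub      #       :
    p               #       :
    :               #       :
    :               i       :
##########i#######i##############
    :       #               :
    :       #               :
    :       #               :
    :       #               :
    :       #               :
    ..o.....#.............o..
            #
            #####
            #####
            #####
```

*FIG. 1. The standard tile. The symbols # show the teeth, the bulbs and the horizontal row through the center. Inner, outer and private sites are marked i, o and p.*

For every grid point $(i,j)$ used by the drawing of $G$, place a tile centered at $(5(i-j),\,6(i+j))$. The four grid directions become the shifts $(\pm5,\pm6)$, and so correspond to the four pockets. Tiles at neighboring grid points share a unit segment whose midpoint is an outer site of both. Choose the reflections, and the sites to be used, by these rules:

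- At a vertex of $G$, put the hub in a direction taken by no edge. Use the private site, and the inner sites between the hub and the pockets in the directions of the edges.
- At an interior point of an edge, put the hub in one of the two directions of the edge. Use the inner site between the two corresponding pockets.
- For each unit segment of the drawing, use the outer site shared by its two tiles.

Discard all other sites. Call the remaining inner and outer sites *links*, and let $Q$ be their number. Each link lies in exactly two pockets, and each private site in exactly one. Writing $H_v$ for the hub at vertex $v$, each edge $vv'$ of $G$ gives a *chain* of pockets and links

$$H_v,\ s_0,\ P_1,\ s_1,\ \dots,\ P_t,\ s_t,\ H_{v'}.\tag{2}$$

The links $s_0$ and $s_t$ are inner. Each $P_i$ contains exactly two sites, one inner and one outer.

Put $X=5r+5$. The *skeleton* $T$ is the union of

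- the rows $[-X,X]\times\{6h\}$, for $h=0,\dots,2r$;
- the spine $\{-X\}\times[0,12r]$;
- a bulb $[X,X+1]\times[6h,6h+1]$ at the free end of each row;
- the teeth and bulbs of all tiles.

Relative to the center of one tile, the teeth and bulbs of all other tiles have $|x|\ge4$ or $|y|\ge7$. There are thus no unintended contacts, and $T$ is a tree with a solid square attached at each leaf. Walk once around $T$. The walk traverses each unit edge of the tree twice and each side of a bulb once, and it never reverses direction in one step.

A *gate* is a unit edge of $T$ that lies in no tile. Let $z_1,\dots,z_N$ be the midpoints of the gates in the order of their traversals, with indices modulo $N$. A point occurs once or twice in this list, and $N,Q=O(m^2)$. Consecutive traversals either follow each other immediately or are separated by the two inner sides of a pocket. In the second case, say that the index $j$ of the first traversal *belongs* to that pocket. Exactly one index belongs to each pocket. Let $R_j$ be the closed axis-parallel rectangle, possibly a segment, spanned by $z_j$ and $z_{j+1}$.

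The proof uses three properties of this layout.

*Property 1.* From the start of gate traversal $j$ to the end of traversal $j+1$, the walk is monotone in both coordinates.

*Property 2.* $R_j$ contains no gate midpoint except $z_j$ and $z_{j+1}$. It contains a site only if $j$ belongs to a pocket containing that site.

*Property 3.* Center a tile at the origin and reflect it so that a given pocket contains $(-3,3)$. The inner sites of that pocket then have $x\ge-\frac32$ and $y\le\frac12$. Its other sites have $x\le-\frac52$ and $y\ge\frac32$.

Properties 1 and 3 are read off from the definitions. For Property 2, suppose first that the two traversals follow immediately. Then $R_j$ is a unit segment or a square of side $\frac12$, and contains no other midpoint of a unit edge. Every site is such a midpoint.

If $j$ belongs to a pocket, $R_j$ is that pocket with its outer sides pushed out by $\frac12$. It lies in $[-\frac72,\frac72]^2$, relative to the center of the tile. The only gate midpoints in this square are the four where the row and the teeth leave the tile, and $R_j$ contains just two of them. Every site outside the tile has $|x|\ge7$ or $|y|\ge\frac92$. Property 2 follows.

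### B. The weights

Put $\delta=b-a$. Take an even integer $M$ with

$$\delta M>4b\,(2N+Q+m+2),\tag{3}$$

and set

$$K=(k+1)M,\qquad\Lambda=8K.$$

Since $\delta\le b$, we have $K>8$. Magnify the layout by the factor $\Lambda$. From here on, distances are in the maximum norm unless written with $\|\cdot\|_1$.

The points at distance one from $\Lambda T$ form a loop $\gamma_0$, which runs beside the walk around the skeleton. Let $\ell=|\gamma_0|$. Define the following straight tracks:

- For each $j$, the *gate track* $g_j$ consists of the $2K$ edges of $\gamma_0$ beside the middle of traversal $j$. Its *center* is defined to be $\Lambda z_j$. A gate traversed twice has two parallel tracks, at distance two.
- For each link $s$, a track of $K$ edges is centered at $\Lambda s$, along the common side of the two pockets.
- For each private site $s$, a track of $M$ edges is centered at $\Lambda s$, along the side of the hub.

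Give weight $a$ to the set $W$ of all track edges, and weight $b$ to every other edge. Each track lies within distance $K$ of its center, and distinct centers are at least $\Lambda/2=4K$ apart.

Let $u(\gamma)$ be the number of edges of $W$ that $\gamma$ misses. With $E_0=b\ell-\delta|W|$, every loop satisfies

$$E(\gamma)=E_0+b\,(|\gamma|-\ell)+\delta\,u(\gamma).\tag{4}$$

### C. The initial and final loops

For each pocket $P$, remove a margin of width one from all four sides of $\Lambda P$. The resulting rectangles are disjoint and meet no track. The loop $\gamma_0$ meets each of them in exactly its two inner sides.

This part of $\gamma_0$ can be replaced by any monotone path in the rectangle with the same ends. All such paths have the same energy, and they are connected by moves that flip a corner. A pocket can therefore be *switched*, at constant energy, between running along its inner sides (*in*) and running along its outer sides (*out*).

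A pocket that is in runs at distance one from its inner tracks. A pocket that is out runs at distance one from its outer or private track. It can *hold* an adjacent track by stepping onto it at one end and stepping back at the other. This bump adds two edges to the loop.

Given a cover $C$, choose for each edge of $G$ an end in $C$ to *serve* it, and form a *standard loop* as follows.

- If $v\in C$, the hub $H_v$ is in. Otherwise it is out and holds its private track.
- If $v$ serves the chain (2), then $H_v$ holds the track at $s_0$. Each $P_i$ holds the track at $s_i$, and is in or out as this requires. The rule is reversed if $v'$ serves the chain.

Every link is held exactly once, so the result is self-avoiding. The only edges of $W$ that it misses are the private tracks of the vertices in $C$. By Eq. (4), its energy is

$$E_{|C|}^{\rm st}=E_0+2b\,(Q+m-|C|)+\delta M|C|,\tag{5}$$

which increases with $|C|$ by Eq. (3).

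For $i=1,2$, obtain $S_i$ from a standard loop for $C_i$ by adding a spike, one cell wide and two cells long. Place it on the outside of the spine at height $\Lambda$, away from all tracks. The spike can be withdrawn in two moves, each lowering the energy by $2b$. Thus

$$E(S_1)=E(S_2)=E_*:=E_k^{\rm st}+4b.\tag{6}$$

### D. A sequence of covers gives zero barrier

Suppose that $C_1$ can be changed into $C_2$ through covers of size at most $k$. Withdraw the spike from $S_1$. The following operations then imitate the sequence of covers.

*Handing over a link.* Suppose that both pockets at a link run beside its track and that the first holds it. Number the vertices of the track $0,\dots,K$. The first pocket shortens its bump, one cell at a time, to $[0,K-2]$. The second makes a bump on $[K-1,K]$. They alternately shorten and lengthen their bumps by one cell until these are $[0,1]$ and $[2,K]$. The first then removes its bump, and the second extends its own to $[0,K]$.

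The two bumps never share a vertex. At most two edges of the track are missed, and the loop is at most two edges longer. The energy therefore rises by at most $2b+2\delta\le4b$, and returns to its original value.

*Changing the server of an edge.* Suppose that $v,v'\in C$ and that $v$ serves the chain (2). The hub $H_{v'}$ is in, so it can take $s_t$ from $P_t$. Now $P_t$ holds nothing, so it switches and takes $s_{t-1}$ from $P_{t-1}$. Continue until $P_1$ takes $s_0$ from $H_v$. The edge is then served by $v'$. Only one handover is in progress at any time, so the energy is at most $E_{|C|}^{\rm st}+4b$.

*Adding a vertex $v$.* The hub $H_v$ shortens its private bump one cell at a time, removes it, and switches in. The energy stays below $E_{|C|+1}^{\rm st}+2b$.

*Deleting a vertex $v$.* Since $C\setminus\{v\}$ is a cover, all neighbors of $v$ are in $C$. Let them serve all edges at $v$, and then reverse the preceding operation.

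On reaching $C_2$, adjust the servers to agree with those of $S_2$, and restore the spike. Every cover used has size at most $k$, so the energy never exceeds $E_*$. Hence $\Delta(S_1,S_2)=0$.

### E. A low barrier gives a sequence of covers

Call a loop *low* if its energy is at most $E_*+\delta M/2$. It will be shown that any trajectory of low loops from $S_1$ to $S_2$ yields a sequence of covers.

A *marking* of a loop $\gamma$ is a list of distinct vertices $p_1,\dots,p_N$, met in this cyclic order around $\gamma$, such that $p_j$ lies on a gate track with center $\Lambda z_j$. Either track is allowed when there are two. The loop $S_1$ has a marking, since it contains all the $g_j$ in order.

Let *arc $j$* be the part of $\gamma$ from $p_j$ to $p_{j+1}$, and define

$$\xi=|\gamma|-\sum_{j}\|p_{j+1}-p_j\|_1\ \ge0.$$

Each step of an arc against its net horizontal or vertical displacement contributes two to $\xi$.

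**Lemma.** *Let $\gamma$ be a low loop with a marking.*

1. *$\xi+u(\gamma)<K$.*
2. *Arc $j$ meets a track only if the center of that track lies in $\Lambda R_j$.*
3. *The arc belonging to a pocket cannot meet both an inner track and an outer or private track of that pocket.*
4. *For any cell $f$, the loop $\gamma$ has a marking that contains no corner of $f$.*

*Proof.* (1) Each $p_j$ is within $\ell_1$ distance two of a point $q_j\in g_j$. By Property 1, $\gamma_0$ is monotone from $q_j$ to $q_{j+1}$, so $\sum_j\|q_{j+1}-q_j\|_1=\ell$. It follows that $|\gamma|-\ell\ge\xi-4N$. Since $\gamma$ is low, Eqs. (3)–(6) give

$$b\,\xi+\delta u\ \le\ 2b\,(2N+Q+m+2)+\delta\left(k+\tfrac12\right)M\ <\ \delta K.$$

Now use $b\ge\delta$.

(2) Since $\xi<K$, arc $j$ stays within $K/2$ of the rectangle spanned by its ends, and so within $3K/2$ of $\Lambda R_j$. All coarse coordinates are multiples of $\frac12$. A center outside $\Lambda R_j$ is therefore at least $4K$ from it, and the corresponding track is at least $3K$ from it.

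(3) Use the coordinates of Property 3, and traverse the arc so that its net displacement is rightward and upward. Every point of an outer or private track is at least $\Lambda-2K=6K$ to the left of every point of an inner track, and at least $6K$ above it. Visiting both takes at least $6K$ leftward steps or at least $6K$ downward steps, depending on the order. This contradicts (1).

(4) Suppose that $p_j$ is a corner of $f$, and take its gate to be horizontal. Let $F$ be the set of edges of the one or two tracks with center $\Lambda z_j$. These edges occupy $2K$ consecutive columns of the lattice. We show that arcs $j-1$ and $j$ together contain more than $K$ edges of $F$.

If $z_j$ occurs once in the list, then by (2) and Property 2 no other arc meets $F$. The two arcs thus contain at least $2K-u>K$ edges of $F$.

If $z_j=z_{j'}$ with $j'\ne j$, the only other arcs that can meet $F$ are $j'-1$ and $j'$. By Property 1, the marks $p_{j'-1}$ and $p_{j'+1}$ lie on opposite sides of the $2K$ columns, with $p_{j'}$ horizontally between them. Together these two arcs make one net crossing of each column and at most $\xi/2$ backward steps. They therefore contain at most $2K+\xi$ edges of $F$. The loop contains at least $4K-u$ edges of $F$, which leaves at least $2K-u-\xi>K$ for arcs $j-1$ and $j$.

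As $K>8$, one of these edges has an end that is not a corner of $f$. This vertex lies strictly between $p_{j-1}$ and $p_{j+1}$ on the loop, because those marks are on tracks with other centers. It can therefore replace $p_j$. Repeat the argument, with the new marking, for any other mark on $f$. ∎

Consider now a trajectory of low loops from $S_1$ to $S_2$. A move across a cell $f$ preserves the vertices of the loop that are not corners of $f$, and it preserves their cyclic order. By part (4) and induction, *every loop of the trajectory has a marking.*

For each such loop, let

$$C(\gamma)=\{v:\ \gamma\text{ contains no edge of the private track of }v\}.$$

Part (1) gives $M|C(\gamma)|\le u<(k+1)M$, so $|C(\gamma)|\le k$. It also shows that $\gamma$ meets every link track, since each has $K$ edges. By part (2) and Property 2, a link or private track can be met only by the arc of a pocket that contains its site.

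Suppose that an edge $vv'$ of $G$ has neither end in $C(\gamma)$, and follow its chain (2). The arc of $H_v$ meets its private track, so by part (3) it misses the track at $s_0$. That track must then be met by the arc of $P_1$, which consequently misses the track at $s_1$. Continuing along the chain, the arc of $H_{v'}$ must meet the track at $s_t$. But it also meets its private track, which contradicts part (3). Hence $C(\gamma)$ is a vertex cover.

A cell meets at most one private track, so a move changes $C(\gamma)$ by at most one vertex. Also $C(S_i)=C_i$. After repetitions are deleted, the sets $C(\gamma)$ form the required sequence of covers. If no such sequence exists, it follows that

$$\Delta(S_1,S_2)>\delta M/2.$$

It remains to choose $M$. After a translation, the construction fits in a sample of side $L=(12r+12)\Lambda\le\kappa m^2M$, where $\kappa\ge1$ is an absolute constant. Take

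$$M=2(Am)^{2\lceil1/\epsilon\rceil},$$

with $A$ a sufficiently large integer depending only on $a$ and $b$. Then Eq. (3) holds, and $M^\epsilon\ge2\kappa m^2/\delta$. Consequently $\delta M/2\ge\kappa m^2M^{1-\epsilon}\ge L^{1-\epsilon}$.

The sample has size polynomial in $m$ and is constructed in polynomial time. Its barrier is $\Delta=0$ if the covers are connected, and $\Delta>L^{1-\epsilon}$ if they are not. This proves Theorem 1.

## V. Comments

Theorems 1 and 2 classify the loop-barrier problem on the square lattice for every set of allowed bond strengths. It is trivial for a single value and PSPACE-complete otherwise. The hard cases include the diluted ferromagnet, $a=0$, and ratios $b/a$ arbitrarily close to one. Unless P = PSPACE, no polynomial-time algorithm estimates $\Delta$ within any factor, or within an additive error $L^{1-\epsilon}$ for any fixed $\epsilon>0$. An additive error of order $L$ is achieved by always answering zero. The hardness also holds on an annulus: forbidding moves across one cell at the center of a bulb leaves the trajectory of Sec. IV D intact and cannot lower any barrier.

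The problem of Ref. [3], posed on general planar graphs, contains the one studied here. It is therefore not NP-complete unless NP = PSPACE, although its NP-hardness stands. The same assumption limits numerical methods that search for transition paths. Suppose that every instance had a trajectory with polynomially many moves and cost at most $B+L^{1-\epsilon}$. Such a trajectory would certify the case $\Delta=0$ of Theorem 1, which would give NP = PSPACE. Unless these classes coincide, some samples have only superpolynomially long trajectories of nearly optimal cost.

These are worst-case results for specially arranged bonds. They do not address typical samples with independent bonds, directed lines, or approximation of the total energy $B$ within a constant factor. The proof also leaves open whether $\Delta$ can be estimated efficiently within $\eta L$ for every fixed $\eta>0$.
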